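# A short proof of the PBW theorem for quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park proved that the Schur–Weyl duality functor of a strong duality datum preserves simple modules and the invariants of R-matrices. They deduced a PBW classification of the simple modules in the Hernandez–Leclerc category, with unitriangular standard modules. We give a short proof of these results in all affine types. The functor can only lower the invariant $\widetilde\Lambda$, and it kills an R-matrix exactly when it does so. For a strong datum, $\widetilde\Lambda$ is non-negative on the image of the functor, while every non-trivial simple module over the quiver Hecke algebra is the image of an R-matrix with $\widetilde\Lambda=0$. This observation removes the need for determinantial modules, localization and the calculus of root modules.

## 1. Introduction

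Let $\mathscr C_{\mathfrak g}$ denote the category of finite-dimensional integrable modules over a quantum affine algebra $U_q'(\mathfrak g)$. Classically, its simple objects are constructed as heads of ordered tensor products of fundamental modules (see [Kas02]). Their study reduces to a subcategory $\mathscr C^0_{\mathfrak g}$ introduced by Hernandez and Leclerc [HL10].

A quiver Hecke algebra $R$ of finite type has many such constructions. Each reduced expression of the longest Weyl group element provides cuspidal modules, and the heads of their ordered products exhaust the simple modules [KR11, Kat14, Mc15]. The two settings are linked by the exact monoidal functor $\mathcal F\colon R\text{-gmod}\to\mathscr C_{\mathfrak g}$ that Kang, Kashiwara and Kim attach to a duality datum [KKK18]. In general $\mathcal F$ may annihilate simple modules. Kashiwara, Kim, Oh and Park [KKOP24] found a condition that rules this out, and used it to transport the cuspidal theory to $\mathscr C^0_{\mathfrak g}$.

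We reprove their main results. The definitions are recalled in Sections 3–5.

**Main Theorem** ([KKOP24, Theorems 4.10, 4.12, 6.10, 6.12]). *Let $\mathfrak g$ be of any affine type and let $\mathbb D$ be a strong duality datum.*

(i) *The functor $\mathcal F$ takes simple modules to simple modules and preserves $\Lambda$, $\widetilde\Lambda$ and $\mathfrak d$. Moreover $\Lambda^\infty(\mathcal FM,\mathcal FN)=-(\operatorname{wt}M,\operatorname{wt}N)$ for simple $M,N$.*

(ii) *Suppose that $\mathbb D$ is complete, and fix any reduced expression of $w_0$. Every standard module $\mathsf P(\mathbf a)$ has a simple head $\mathsf V(\mathbf a)$, and these heads list the simple modules of $\mathscr C^0_{\mathfrak g}$ without repetition.*

(iii) *In the situation of (ii), with $\prec$ the bi-lexicographic order,*
$$[\mathsf P(\mathbf a)]=[\mathsf V(\mathbf a)]+\sum_{\mathbf b\prec\mathbf a}c(\mathbf b)\,[\mathsf V(\mathbf b)],\qquad c(\mathbf b)\in\mathbb Z_{\ge0}.$$

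We also recover the remaining principal result of [KKOP24], that reflections preserve strong and complete data (Theorem 5.5).

The difficulty lies in showing that $\mathcal F$ kills no simple module. The proof in [KKOP24] has three stages. It develops a theory of root modules and pairs of root modules. It then treats the determinantial modules by an induction on the Weyl group with several cases. Finally it reaches all simple modules through the rigidity of a localization of $R$-gmod [KKOP21]. The later papers known to us, such as [Nao23, KKOP25], quote the result from there.

Our argument uses none of these stages. A non-trivial simple $R$-module is the image of the R-matrix of a pair $(K,N)$, where $K$ is a power of some $L(i)$ and $\widetilde\Lambda(K,N)=0$. By induction, $\mathcal FK$ and $\mathcal FN$ are simple. Writing $\mathscr D$ for the right dual, we have
$$0\le\mathfrak d(\mathscr D\mathcal FK,\mathcal FN)=\widetilde\Lambda(\mathcal FK,\mathcal FN)\le\widetilde\Lambda(K,N)=0 .$$
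Equality in the last inequality says that $\mathcal F$ does not kill the R-matrix, and this finishes the induction. The same invariant then reads off the outermost exponents of $\mathsf V(\mathbf a)$, so that uniqueness and unitriangularity come from a single multiplicity computation.

Several ingredients have precedents. Comparing the orders of vanishing of R-matrices under $\mathcal F$ is the method of [KKOP24, Theorem 4.2, Lemmas 4.5 and 4.6] and [KKOP23, Lemma 10.3]; we prove the version we need from the definition of $\mathcal F$. Writing a simple module as the image of an R-matrix is the standard way to show that its image is simple *or zero* (cf. [KP18]). Sections 4 and 5 keep the outline of [KKOP24, §§5–6], and Lemma 4.2 imitates the familiar lemma on $\varepsilon_i$ in [KL09, §3.2]. The new point is that the positivity of $\widetilde\Lambda$ forces non-vanishing. We take definitions from [KKOP24], but none of the results proved there.

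Section 2 states the earlier results that we use. Part (i) is proved in Section 3. Section 4 treats affine cuspidal modules, and Section 5 proves (ii), (iii) and the theorem on reflections.

## 2. Preliminaries

**Convention.** The base field $\mathbf k$ is an algebraic closure of $\mathbb C(q)$. We put $\delta(P)=1$ if the statement $P$ holds and $\delta(P)=0$ otherwise. Graded modules are considered up to shift, and homomorphisms between them may be homogeneous of any degree.

### 2.1. Quiver Hecke algebras

Let $\mathsf C=(c_{ij})_{i,j\in J}$ be a simply-laced Cartan matrix of finite type. Its positive root lattice is $\mathsf Q^+$, and $(\alpha_i,\alpha_j)=c_{ij}$. We also use the bilinear form with $(\alpha_i,\alpha_j)_{\rm n}=\delta_{ij}$.

For $\beta\in\mathsf Q^+$, let $R(\beta)$ be a symmetric quiver Hecke algebra, with its usual generators $e(\nu)$ $(\nu\in J^\beta)$, $x_k$, $\tau_k$. Let $R\text{-gmod}$ be the category of finite-dimensional graded modules, with the convolution product $\circ$. An $R(\beta)$-module has weight $-\beta$. The one-dimensional $R(\alpha_i)$-module is denoted by $L(i)$. A simple module $M$ is *real* if $M\circ M$ is simple.

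The intertwiners are
$$\varphi_ke(\nu)=\begin{cases}(\tau_k(x_k-x_{k+1})+1)e(\nu)&\text{if }\nu_k=\nu_{k+1},\\ \tau_ke(\nu)&\text{otherwise.}\end{cases}$$
Let $M,N$ be modules over $R(\beta),R(\gamma)$, where $\beta,\gamma$ have heights $m,n$. Let $\varphi_{w[n,m]}$ be the product of $mn$ intertwiners that exchanges the two blocks of strands. Then $u\otimes v\mapsto\varphi_{w[n,m]}(v\otimes u)$ defines a homomorphism $R_{M,N}\colon M\circ N\to N\circ M$ of degree $2(\beta,\gamma)_{\rm n}-(\beta,\gamma)$.

Let $N_z=\mathbf k[z]\otimes N$, where $\deg z=2$ and each $x_k$ acts as $x_k+z$. For simple $M,N$, write $R_{M,N_z}=z^sR^{\rm ren}_{M,N_z}$ with $s$ maximal. The specialization of $R^{\rm ren}_{M,N_z}$ at $z=0$ is the non-zero R-matrix $\mathbf r_{M,N}$ [KKK18, §1]. Set
$$\Lambda(M,N)=\deg\mathbf r_{M,N},\quad \mathfrak d(M,N)=\tfrac12\bigl(\Lambda(M,N)+\Lambda(N,M)\bigr),\quad\widetilde\Lambda(M,N)=\tfrac12\bigl(\Lambda(M,N)+(\beta,\gamma)\bigr).$$
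Comparing degrees gives
$$\widetilde\Lambda(M,N)=(\beta,\gamma)_{\rm n}-s.\tag{2.1}$$
The pair $(M,N)$ is *unmixed* if no $\eta\ne0$ satisfies both $e(\beta-\eta,\eta)M\neq0$ and $e(\eta,\gamma-\eta)N\ne0$.

**Proposition 2.1.**

(i) ([KL09, §3.2], [KKKO15, Theorem 3.2]) *A simple module of non-zero weight is the image of $\mathbf r_{K,N}$ for an unmixed pair $(K,N)$ of simple modules, with $K=L(i)^{\circ m}$ for some $i\in J$ and $m\ge1$.*

(ii) ([KKOP18, Proposition 2.12]) *If $(M,N)$ is an unmixed pair of simple modules, then $\widetilde\Lambda(M,N)=0$.*

(iii) ([Kat14, Mc15]; see also [KKOP18, §2]) *Let $w_0=s_{i_1}\cdots s_{i_\ell}$ be a reduced expression of the longest element, and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The associated cuspidal modules $V_1,\dots,V_\ell$ are real simple modules of weights $-\beta_1,\dots,-\beta_\ell$, and $(V_a,V_b)$ is unmixed for $a>b$. The heads of the modules $V_\ell^{\circ a_\ell}\circ\cdots\circ V_1^{\circ a_1}$ list the simple modules without repetition.*

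In (i), one takes any $i$ with $\varepsilon_i>0$ on the given module, and $m=\varepsilon_i$.

### 2.2. Quantum affine algebras and R-matrices

The category $\mathscr C_{\mathfrak g}$ is rigid. The right and left duals $\mathscr D^{\pm1}$ are exact, contravariant and mutually inverse, and they reverse tensor products. The Hernandez–Leclerc category $\mathscr C_{\mathfrak g}^0$ is stable under subquotients, extensions, tensor products and $\mathscr D^{\pm1}$. We write $X\nabla Y$ for the head of $X\otimes Y$. A simple module $L$ is *real* if $L\otimes L$ is simple.

Give $Y$ the spectral parameter $\zeta$. We regard the universal R-matrix as a linear map $R^{\rm univ}_{X,Y}(\zeta)\colon X\otimes Y\to Y\otimes X$ with entries in $\mathbf k((\zeta))$. It is natural in $X$ and $Y$. For tensor products, it is the composition of the universal R-matrices of the factors.

For simple $X,Y$ there is $c_{X,Y}\in\mathbf k((\zeta))^\times$ such that the entries of
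$$R^{\rm ren}_{X,Y}(\zeta)=c_{X,Y}(\zeta)R^{\rm univ}_{X,Y}(\zeta)=d_{X,Y}(\zeta)R^{\rm norm}_{X,Y}(\zeta)$$
are Laurent polynomials with no common zero in $\mathbf k^\times$. Here $R^{\rm norm}$ is the normalized R-matrix and $d_{X,Y}$ is its denominator (see [Kas02], [KKKO15, §2]). We put $\mathbf r_{X,Y}=R^{\rm ren}_{X,Y}(1)\neq0$.

**Proposition 2.2** ([KKKO15, §3]). *Let $L$ be real simple and $X$ simple. Every $L^{\otimes n}$ is real simple. The modules $L\nabla X$ and $X\nabla L$ are simple, and each determines $X$ up to isomorphism. Moreover $L\nabla X\simeq\operatorname{Im}\mathbf r_{L,X}$.*

### 2.3. Invariants related to R-matrices

In [KKOP20, §3], two homomorphisms $\operatorname{Deg},\operatorname{Deg}^\infty\colon\mathcal G\to\mathbb Z$ are defined on a subgroup $\mathcal G\subset\mathbf k((\zeta))^\times$ containing $\mathbf k(\zeta)^\times$ and all $c_{X,Y}$. For a rational function $f$, the number $\operatorname{Deg}f$ is twice the order of $f$ at $\zeta=1$. For simple $X,Y$, set
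$$\Lambda(X,Y)=\operatorname{Deg}c_{X,Y},\qquad\Lambda^\infty(X,Y)=\operatorname{Deg}^\infty c_{X,Y},\qquad\mathfrak d(X,Y)=\tfrac12\bigl(\Lambda(X,Y)+\Lambda(Y,X)\bigr).$$

**Proposition 2.3** ([KKOP20, §3, Proposition 4.2, Theorem 4.11, Lemmas 4.15 and 4.16]). *Let $X,Y$ be simple and $L$ real simple.*

(i) *We have $\mathfrak d(X,Y)=\mathfrak d(\mathscr DX,\mathscr DY)\ge0$ and $\mathfrak d(L,L)=0$.*

(ii) *We have*
$$\Lambda^\infty(X,Y)=\sum_{k\in\mathbb Z}(-1)^k\mathfrak d(\mathscr D^kX,Y),\qquad\Lambda(X,Y)=\sum_{k\in\mathbb Z}(-1)^{k+\delta(k>0)}\mathfrak d(\mathscr D^kX,Y).$$
*In particular $\Lambda^\infty$ is symmetric, and $\Lambda^\infty(\mathscr DX,Y)=-\Lambda^\infty(X,Y)$.*

(iii) *If $X$ is a composition factor of a product $X_1\otimes\cdots\otimes X_r$ of simple modules, then*
$$\mathfrak d(X,Y)\le\sum_a\mathfrak d(X_a,Y),\qquad\Lambda^\infty(X,Y)=\sum_a\Lambda^\infty(X_a,Y).$$

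(iv) *We have $[L\otimes X]=[L\nabla X]+\sum_a[T_a]$, with simple $T_a$ satisfying $\Lambda(L,T_a)<\Lambda(L,L\nabla X)=\Lambda(L,X)$. Likewise $[X\otimes L]=[X\nabla L]+\sum_a[T'_a]$, with simple $T'_a$ satisfying $\Lambda(T'_a,L)<\Lambda(X\nabla L,L)=\Lambda(X,L)$.*

(v) *Call a sequence $(K_1,\dots,K_r)$ of real simple modules normal if the composition of the $\mathbf r_{K_a,K_b}$ $(a<b)$ is non-zero. In that case the head of $K_1\otimes\cdots\otimes K_r$ is simple and isomorphic to the socle of $K_r\otimes\cdots\otimes K_1$. The sequence is normal provided that $(K_2,\dots,K_r)$ is normal and*
$$\Lambda\bigl(K_1,\operatorname{hd}(K_2\otimes\cdots\otimes K_r)\bigr)=\sum_{a\ge2}\Lambda(K_1,K_a).$$

We define $\widetilde\Lambda=\frac12(\Lambda-\Lambda^\infty)$. This sign, also used in [Sak26], differs from the one in [KKOP20] and is the one that matches §2.1. By Proposition 2.3(ii),
$$\widetilde\Lambda(X,Y)=\sum_{k\ge1}(-1)^{k-1}\mathfrak d(\mathscr D^kX,Y).\tag{2.2}$$

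## 3. Quantum affine Schur–Weyl duality

### 3.1. Strong duality datum

**Definition 3.1** ([KKOP24]). A family $\mathbb D=\{\mathsf L_i\}_{i\in J}$ of real simple modules in $\mathscr C_{\mathfrak g}$ is a *strong duality datum* with Cartan matrix $\mathsf C$ if, for all $k\in\mathbb Z$,
$$\mathfrak d(\mathscr D^k\mathsf L_i,\mathsf L_i)=\delta(k=\pm1),\qquad\mathfrak d(\mathscr D^k\mathsf L_i,\mathsf L_j)=-\delta(k=0)\,c_{ij}\quad(i\ne j).$$

We fix such a datum for the rest of the paper. Proposition 2.3(ii) gives
$$\Lambda^\infty(\mathsf L_i,\mathsf L_j)=-c_{ij},\qquad\Lambda(\mathsf L_i,\mathsf L_j)=2\delta_{ij}-c_{ij}.\tag{3.1}$$
For $\nu=(\nu_1,\dots,\nu_n)$, put $\mathsf L_\nu=\mathsf L_{\nu_1}\otimes\cdots\otimes\mathsf L_{\nu_n}$.

**Lemma 3.2.** *Let $X$ and $Y$ be composition factors of $\mathsf L_\nu$ and $\mathsf L_\mu$, where $\nu\in J^\beta$ and $\mu\in J^\gamma$. Then $\Lambda^\infty(X,Y)=-(\beta,\gamma)$, and $\mathfrak d(\mathscr D^kX,Y)=0$ for $|k|\ge2$. Moreover*
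$$\widetilde\Lambda(X,Y)=\mathfrak d(\mathscr DX,Y)\ge0 .$$

*Proof.* The module $\mathscr D^kX$ is a composition factor of a product of the $\mathscr D^k\mathsf L_{\nu_a}$. The first two claims follow by applying Proposition 2.3(iii) in both variables. The last then follows from (2.2). ∎

### 3.2. The duality functor

We recall the functor of [KKK18, §3], written in the coordinates of [KKOP24, §4.2]. Let $d_{ij}$ be the order of $d_{\mathsf L_i,\mathsf L_j}$ at $1$. Take $R$ with parameters $Q_{ij}(u,v)=(u-v)^{d_{ij}}(v-u)^{d_{ji}}$ for $i\neq j$. Choose $\mathfrak c_{ij}\in\mathbf k[[x]]$ with $\mathfrak c_{ij}(x)\mathfrak c_{ji}(-x)=1$ and $\mathfrak c_{ii}(0)=1$.

For $\beta$ of height $n$, set
$$\widehat{\mathsf L}(\beta)=\bigoplus_{\nu\in J^\beta}\mathbf k[[x_1,\dots,x_n]]\otimes\mathsf L_\nu,$$
where the $k$-th factor of $\mathsf L_\nu$ has spectral parameter $e^{x_k}$. On the summand $\nu$, write $i=\nu_k$, $j=\nu_{k+1}$ and $x=x_{k+1}-x_k$. Let $\rho_k$ be the operator that applies
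$$\mathfrak c_{ij}(-x)(-x)^{d_{ij}}R^{\rm norm}_{\mathsf L_i,\mathsf L_j}(e^{x})=g_{ij}(x)\,R^{\rm ren}_{\mathsf L_i,\mathsf L_j}(e^{x})\tag{3.2}$$
to the factors $k,k+1$ and then exchanges $x_k$ and $x_{k+1}$. The series $g_{ij}$ is a unit, because $d_{\mathsf L_i,\mathsf L_j}(e^x)$ is $x^{d_{ij}}$ times a unit.

The algebra $R(\beta)$ acts on the right. The element $e(\nu)$ acts by projection and $x_k$ by multiplication. The element $\tau_k$ acts by $\rho_k$ if $i\ne j$, and by $(x_k-x_{k+1})^{-1}(\rho_k-1)$ if $i=j$. In both cases, therefore,
$$\xi\varphi_k=\rho_k(\xi)\qquad\text{for }\xi\in\widehat{\mathsf L}(\beta).\tag{3.3}$$

The duality functor is $\mathcal FM=\widehat{\mathsf L}(\beta)\otimes_{R(\beta)}M$. By [KKK18, §3], it is an exact functor $R\text{-gmod}\to\mathscr C_{\mathfrak g}$ with $\mathcal FL(i)=\mathsf L_i$. It is monoidal through
$$\mathcal FM\otimes\mathcal FN\xrightarrow{\ \sim\ }\mathcal F(M\circ N),\qquad(\xi\otimes u)\otimes(\xi'\otimes v)\mapsto(\xi\otimes\xi')\otimes(u\otimes v).$$
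These properties hold for every duality datum of finite type, strong or not, and their proofs do not depend on the choice of coordinates. For instance, exactness holds because $\widehat{\mathsf L}(\beta)$ is flat over $\mathbf k[x_1,\dots,x_n]$ and $R(\beta)$ has finite global dimension.

**Proposition 3.3.** *Let $M,N$ be simple $R$-modules such that $X=\mathcal FM$ and $Y=\mathcal FN$ are simple. Then*
$$\widetilde\Lambda(X,Y)\le\widetilde\Lambda(M,N).$$
*If equality holds, then $\mathcal F(\mathbf r_{M,N})$ is a non-zero multiple of $\mathbf r_{X,Y}$. Otherwise $\mathcal F(\mathbf r_{M,N})=0$.*

*Proof.* We keep the notation $\beta,\gamma,m,n,s$ of §2.1. Choose non-zero vectors $u\in e(\nu)M$ and $v\in e(\mu)N$ of top degree in $M$ and $N$. All the $x_k$ kill them. Hence $M$ is a quotient of $L(\nu_1)\circ\cdots\circ L(\nu_m)$, and similarly for $N$. Applying $\mathcal F$ gives surjective homomorphisms
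$$p\colon\mathsf L_\nu\to X,\quad y\mapsto y\otimes u,\qquad\qquad p'\colon\mathsf L_\mu\to Y,\quad y'\mapsto y'\otimes v.$$

**Step 1.** Let $\rho(\zeta)\colon\mathsf L_\nu\otimes\mathsf L_\mu\to\mathsf L_\mu\otimes\mathsf L_\nu$ be the composition of the $mn$ maps $R^{\rm ren}_{\mathsf L_{\nu_a},\mathsf L_{\mu_b}}(\zeta)$. It is a scalar multiple of the universal R-matrix, so naturality gives
$$(p'\otimes p)\,\rho(\zeta)=f(\zeta)\,R^{\rm ren}_{X,Y}(\zeta)\,(p\otimes p'),\qquad f=c_{X,Y}^{-1}\prod_{a,b}c_{\mathsf L_{\nu_a},\mathsf L_{\mu_b}}.\tag{3.4}$$
The left side has entries in $\mathbf k[\zeta^{\pm1}]$, and the entries of $R^{\rm ren}_{X,Y}$ generate the unit ideal. So $f$ is a non-zero Laurent polynomial. Let $t$ be its order at $1$. By (3.1),
$$2t=\operatorname{Deg}f=2(\beta,\gamma)_{\rm n}-(\beta,\gamma)-\Lambda(X,Y).$$
Since $\Lambda^\infty(X,Y)=-(\beta,\gamma)$ by Lemma 3.2, this says
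$$\widetilde\Lambda(X,Y)=(\beta,\gamma)_{\rm n}-t.\tag{3.5}$$
In view of (2.1), it remains to compare $s$ with $t$.

**Step 2.** Fix $h>\max(s,t)$. Put $A=\mathbf k[z]/(z^h)$ and $N_A=N_z/z^hN_z$, which is an object of $R$-gmod.

Substituting $x_k+z$ for every $x_k$ defines an $A$-linear automorphism $\sigma$ of $A\otimes\widehat{\mathsf L}(\gamma)$. It commutes with the idempotents. It also commutes with the $\tau_k$, whose action involves the variables only through permutations and differences. Finally, $\sigma(\xi x_k)=\sigma(\xi)(x_k+z)$. Thus $\sigma\otimes\mathrm{id}$ induces an isomorphism of $A$-modules
$$\mathcal F(N_A)=\bigl(A\otimes\widehat{\mathsf L}(\gamma)\bigr)\otimes_{A\otimes R(\gamma)}N_A\ \xrightarrow{\ \sim\ }\ A\otimes Y.$$
It is the identity modulo $z$, and it sends $y'\otimes v$ to $p'(y')$ for $y'\in\mathsf L_\mu$. We use it to identify $\mathcal F(M\circ N_A)$ with $A\otimes X\otimes Y$, and $\mathcal F(N_A\circ M)$ with $A\otimes Y\otimes X$.

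**Step 3.** For $y\in\mathsf L_\nu$ and $y'\in\mathsf L_\mu$, the map $\mathcal F(R_{M,N_A})$ sends $p(y)\otimes p'(y')$ to
$$(y\otimes y')\varphi_{w[n,m]}\otimes(v\otimes u).$$
By (3.3), $\varphi_{w[n,m]}$ acts as a composition of $mn$ operators (3.2), each exchanging a factor $\mathsf L_{\nu_a}$ with a factor $\mathsf L_{\mu_b}$. On $v\otimes u\in N_A\circ M$, the variable attached to $\mathsf L_{\nu_a}$ acts as $0$ and the variable attached to $\mathsf L_{\mu_b}$ acts as $z$. So we may put $x=z$ in each operator. The image is therefore
$$g\cdot(p'\otimes p)\rho(e^z)(y\otimes y'),\qquad g=\prod_{a,b}g_{\nu_a\mu_b}(z)\in A^\times.$$
By (3.4) and the surjectivity of $p\otimes p'$,
$$z^s\,\mathcal F\bigl(R^{\rm ren}_{M,N_z}\bmod z^h\bigr)=\mathcal F(R_{M,N_A})=g\,f(e^z)\,R^{\rm ren}_{X,Y}(e^z).$$

These are maps between free $A$-modules. The left side is $z^s$ times a map that reduces to $\mathcal F(\mathbf r_{M,N})$ modulo $z$. The right side is $z^t$ times a map that reduces to a non-zero multiple of $\mathbf r_{X,Y}$. Since $h>\max(s,t)$, we get $s\le t$. If $s=t$, the two reductions agree. If $s<t$, the first one is zero. Now apply (2.1) and (3.5). ∎

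### 3.3. Simple modules and invariants

**Theorem 3.4.** *The functor $\mathcal F$ is faithful and takes simple modules to simple modules. For all simple $R$-modules $M,N$:*

(i) *$\Lambda(\mathcal FM,\mathcal FN)=\Lambda(M,N)$ and $\mathfrak d(\mathcal FM,\mathcal FN)=\mathfrak d(M,N)$;*

(ii) *$\Lambda^\infty(\mathcal FM,\mathcal FN)=-(\operatorname{wt}M,\operatorname{wt}N)$;*

(iii) *$\mathfrak d(\mathscr D^k\mathcal FM,\mathcal FN)=0$ for $|k|\ge2$;*

(iv) *$\widetilde\Lambda(M,N)=\widetilde\Lambda(\mathcal FM,\mathcal FN)=\mathfrak d(\mathscr D\mathcal FM,\mathcal FN)=\mathfrak d(\mathcal FM,\mathscr D^{-1}\mathcal FN)$.*

*Proof.* We show that $\mathcal FM$ is simple by induction on the height of the simple module $M$. In height zero it is the trivial module. Otherwise write $M=\operatorname{Im}\mathbf r_{K,N}$ as in Proposition 2.1(i). Then $\mathcal FK=\mathsf L_i^{\otimes m}$ is real simple, and $\mathcal FN$ is simple by induction. Lemma 3.2, Proposition 3.3 and Proposition 2.1(ii) give
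$$0\le\widetilde\Lambda(\mathcal FK,\mathcal FN)\le\widetilde\Lambda(K,N)=0.$$
So $\mathcal F(\mathbf r_{K,N})$ is a non-zero multiple of $\mathbf r_{\mathcal FK,\mathcal FN}$. By exactness, $\mathcal FM\simeq\operatorname{Im}\mathbf r_{\mathcal FK,\mathcal FN}$, which is simple by Proposition 2.2.

An exact functor that kills no simple module is faithful. Hence $\mathcal F(\mathbf r_{M,N})\ne0$ for all simple $M,N$, and Proposition 3.3 gives the first equality in (iv). The rest of (iv), as well as (ii) and (iii), follows from Lemma 3.2 and Proposition 2.3(i). Finally, (ii) and (iv) imply (i). ∎

## 4. Affine cuspidal modules

Fix a reduced expression of $w_0$, with cuspidal modules $V_1,\dots,V_\ell$. The *affine cuspidal modules* $\mathsf S_k$ $(k\in\mathbb Z)$ are defined by
$$\mathsf S_k=\mathcal FV_k\quad(1\le k\le\ell),\qquad\mathsf S_{k+\ell}=\mathscr D\mathsf S_k\quad(k\in\mathbb Z).$$

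**Lemma 4.1.** *Let $k\in\mathbb Z$.*

(i) *The module $\mathsf S_k$ is real simple, and $\Lambda^\infty(\mathsf S_k,\mathsf S_k)=-2$.*

(ii) *Let $X$ be a composition factor of a tensor product of modules $\mathsf S_a$ with $a\ge k$. Let $Y$ be a composition factor of a tensor product of modules $\mathsf S_b$ with $b<k$. Then $\widetilde\Lambda(X,Y)=0$.*

*Proof.* (i) For $1\le k\le\ell$ this follows from Theorem 3.4, since $V_k\circ V_k$ is simple and $(\beta_k,\beta_k)=2$. Both properties are preserved by $\mathscr D^{\pm1}$.

(ii) By (2.2) and Proposition 2.3(iii), it suffices to show that $\mathfrak d(\mathscr D^t\mathsf S_a,\mathsf S_b)=0$ for $a>b$ and $t\ge1$. After applying a power of $\mathscr D$, we may assume $1\le b\le\ell$. If $a>\ell$ or $t\ge2$, use Theorem 3.4(iii). In the remaining case, $\mathfrak d(\mathscr D\mathsf S_a,\mathsf S_b)=\widetilde\Lambda(V_a,V_b)=0$ by Theorem 3.4(iv) and Proposition 2.1. ∎

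**Lemma 4.2.** *Let $S$ be real simple with $\Lambda^\infty(S,S)=-2$. Let $X$ be simple and $n\ge0$.*

(i) *If $\widetilde\Lambda(S,X)=0$, then $[S^{\otimes n}\otimes X]=[S^{\otimes n}\nabla X]+\sum_a[T_a]$, where the $T_a$ are simple and*
$$\widetilde\Lambda(S,T_a)<n=\widetilde\Lambda(S,S^{\otimes n}\nabla X).$$

(ii) *If $\widetilde\Lambda(X,S)=0$, then $[X\otimes S^{\otimes n}]=[X\nabla S^{\otimes n}]+\sum_a[T_a]$, where the $T_a$ are simple and*
$$\widetilde\Lambda(T_a,S)<n=\widetilde\Lambda(X\nabla S^{\otimes n},S).$$

*Proof.* We have $S^{\otimes n}\nabla X\simeq S\nabla(S^{\otimes(n-1)}\nabla X)$ for $n\ge1$. Applying Proposition 2.3(iv) $n$ times therefore gives the expansion in (i), with
$$\Lambda(S,T_a)<\Lambda(S,S^{\otimes n}\nabla X)=\Lambda(S,X).$$
On every composition factor of $S^{\otimes n}\otimes X$, the value of $\Lambda^\infty(S,\cdot)$ is $\Lambda^\infty(S,X)-2n=\Lambda(S,X)-2n$. Subtracting gives (i). Part (ii) follows in the same way from the second half of Proposition 2.3(iv). ∎

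Let $\mathbf Z=\mathbb Z_{\ge0}^{\oplus\mathbb Z}$. The *standard module* of $\mathbf a=(a_k)\in\mathbf Z$ is
$$\mathsf P(\mathbf a)=\cdots\otimes\mathsf S_1^{\otimes a_1}\otimes\mathsf S_0^{\otimes a_0}\otimes\mathsf S_{-1}^{\otimes a_{-1}}\otimes\cdots.$$

**Proposition 4.3.** *The head $\mathsf V(\mathbf a)$ of $\mathsf P(\mathbf a)$ is simple. Moreover $\mathscr D^{\pm1}\mathsf V(\mathbf a)\simeq\mathsf V\bigl((a_{k\mp\ell})_k\bigr)$.*

*Proof.* Let $K_1,\dots,K_r$ be the factors $\mathsf S_k^{\otimes a_k}$ with $a_k>0$, from left to right. They are real simple. We show by induction on $r$ that they form a normal sequence, the case $r\le1$ being trivial.

By induction, $(K_2,\dots,K_r)$ is normal, so $H=\operatorname{hd}(K_2\otimes\cdots\otimes K_r)$ is simple. Lemma 4.1(ii) and Proposition 2.3(iii) give
$$\Lambda(K_1,H)=\Lambda^\infty(K_1,H)=\sum_{a\ge2}\Lambda^\infty(K_1,K_a)=\sum_{a\ge2}\Lambda(K_1,K_a).$$
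By Proposition 2.3(v), the whole sequence is normal. Hence $\mathsf V(\mathbf a)$ is simple and embeds in $K_r\otimes\cdots\otimes K_1$. Dualizing this embedding shows that $\mathscr D^{\pm1}\mathsf V(\mathbf a)$ is a quotient of $\mathscr D^{\pm1}K_1\otimes\cdots\otimes\mathscr D^{\pm1}K_r=\mathsf P\bigl((a_{k\mp\ell})_k\bigr)$. ∎

In particular, every non-zero quotient of $\mathsf P(\mathbf a)$ has head $\mathsf V(\mathbf a)$. We use this below without comment.

## 5. PBW theoretic approach

### 5.1. Unitriangularity

Let $\mathbf b\ne\mathbf a$ in $\mathbf Z$. Write $\mathbf b\prec_l\mathbf a$ if $b_k<a_k$ at the largest index where they differ, and $\mathbf b\prec_r\mathbf a$ if $b_k<a_k$ at the smallest such index. The bi-lexicographic order $\mathbf b\prec\mathbf a$ means that both relations hold. We denote Jordan–Hölder multiplicities by $[\,\cdot:\cdot\,]$.

**Theorem 5.1.** *We have $[\mathsf P(\mathbf a):\mathsf V(\mathbf a)]=1$. If $\mathbf b\neq\mathbf a$ and $[\mathsf P(\mathbf a):\mathsf V(\mathbf b)]\ne0$, then $\mathbf b\prec\mathbf a$. The modules $\mathsf V(\mathbf a)$ are pairwise non-isomorphic.*

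*Proof.* We first prove the two multiplicity statements with $\prec_l$ in place of $\prec$. We use induction on the number of indices $k$ with $a_k+b_k>0$. If there are none, the claim is clear.

Otherwise let $k$ be the largest such index and put $S=\mathsf S_k$. Let $\mathbf a',\mathbf b'$ be obtained from $\mathbf a,\mathbf b$ by replacing the $k$-th entry with $0$. Then $\mathsf P(\mathbf a)=S^{\otimes a_k}\otimes\mathsf P(\mathbf a')$ and $\mathsf V(\mathbf b)\simeq S^{\otimes b_k}\nabla\mathsf V(\mathbf b')$. By Lemmas 4.1(ii) and 4.2(i),
$$\widetilde\Lambda(S,\mathsf V(\mathbf b))=b_k.\tag{5.1}$$
We also have
$$[\mathsf P(\mathbf a):\mathsf V(\mathbf b)]=\sum_X[\mathsf P(\mathbf a'):X]\,[S^{\otimes a_k}\otimes X:\mathsf V(\mathbf b)],$$
where $X$ runs over the isomorphism classes of composition factors of $\mathsf P(\mathbf a')$. Each such $X$ satisfies $\widetilde\Lambda(S,X)=0$, so Lemma 4.2(i) applies to every term.

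- If $b_k>a_k$, all terms vanish by (5.1).
- If $b_k<a_k$, then $\mathbf b\prec_l\mathbf a$.
- If $b_k=a_k$, then $[S^{\otimes a_k}\otimes X:\mathsf V(\mathbf b)]$ is $1$ when $S^{\otimes a_k}\nabla X\simeq\mathsf V(\mathbf b)$, and $0$ otherwise. By Proposition 2.2, this isomorphism means $X\simeq\mathsf V(\mathbf b')$. Hence $[\mathsf P(\mathbf a):\mathsf V(\mathbf b)]=[\mathsf P(\mathbf a'):\mathsf V(\mathbf b')]$, and the induction hypothesis applies.

For $\prec_r$, take the smallest index $k$, write $\mathsf P(\mathbf a)=\mathsf P(\mathbf a')\otimes S^{\otimes a_k}$, and repeat the argument with Lemma 4.2(ii). The analogue of (5.1) is $\widetilde\Lambda(\mathsf V(\mathbf b),S)=b_k$.

Finally, an isomorphism $\mathsf V(\mathbf a)\simeq\mathsf V(\mathbf b)$ with $\mathbf a\neq\mathbf b$ would give both $\mathbf a\prec\mathbf b$ and $\mathbf b\prec\mathbf a$, which is impossible. ∎

Let $\mathscr C_{\mathbb D}$ be the smallest full subcategory of $\mathscr C_{\mathfrak g}$ that contains $\mathcal FM$ for all simple $M$ and is stable under subquotients, extensions and tensor products.

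**Corollary 5.2.** *The simple modules of $\mathscr C_{\mathbb D}$ are the $\mathsf V(\mathbf a)$ with $\mathbf a$ supported in $[1,\ell]$. The functor $\mathcal F$ puts them in bijection with the simple $R$-modules.*

*Proof.* By Theorem 3.4, every composition factor of $\mathcal FM\otimes\mathcal FN\simeq\mathcal F(M\circ N)$ is the image of a simple module. So the same is true of every simple module in $\mathscr C_{\mathbb D}$. The functor $\mathcal F$ takes the head of $V_\ell^{\circ a_\ell}\circ\cdots\circ V_1^{\circ a_1}$ to a simple quotient of $\mathsf P(\mathbf a)$, which must be $\mathsf V(\mathbf a)$. Now use Proposition 2.1(iii) and Theorem 5.1. ∎

### 5.2. Complete duality datum

**Definition 5.3** ([KKOP24]). A strong duality datum $\mathbb D\subset\mathscr C_{\mathfrak g}^0$ is *complete* if every simple module of $\mathscr C^0_{\mathfrak g}$ has the form
$$\operatorname{hd}\bigl(\cdots\otimes\mathscr DM_1\otimes M_0\otimes\mathscr D^{-1}M_{-1}\otimes\cdots\bigr)\tag{5.2}$$
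with simple $M_k\in\mathscr C_{\mathbb D}$, almost all of them trivial.

**Theorem 5.4.** *If $\mathbb D$ is complete, then $\mathbf a\mapsto\mathsf V(\mathbf a)$ is a bijection from $\mathbf Z$ to the set of isomorphism classes of simple modules in $\mathscr C^0_{\mathfrak g}$. Furthermore,*
$$[\mathsf P(\mathbf a)]=[\mathsf V(\mathbf a)]+\sum_{\mathbf b\prec\mathbf a}c(\mathbf b)\,[\mathsf V(\mathbf b)],\qquad c(\mathbf b)\in\mathbb Z_{\ge0}.$$

*Proof.* All the $\mathsf S_k$ lie in $\mathscr C_{\mathfrak g}^0$, and hence so do all standard modules. Write a simple module of $\mathscr C^0_{\mathfrak g}$ in the form (5.2). By Corollary 5.2 and Proposition 4.3, $\mathscr D^kM_k\simeq\mathsf V(\mathbf a^{(k)})$ for some $\mathbf a^{(k)}$ supported in $[k\ell+1,k\ell+\ell]$. The tensor product in (5.2) is therefore a quotient of $\mathsf P(\mathbf a)$ with $\mathbf a=\sum_k\mathbf a^{(k)}$, and its head is $\mathsf V(\mathbf a)$. This proves surjectivity. Injectivity and the expansion now follow from Theorem 5.1. ∎

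Theorem 3.4, Proposition 4.3 and Theorem 5.4 together prove the Main Theorem.

### 5.3. Reflections

For $i\in J$, the reflection $\mathscr S_i(\mathbb D)=\{\mathsf L'_j\}_{j\in J}$ is given by
$$\mathsf L_i'=\mathscr D\mathsf L_i,\qquad\mathsf L_j'=\mathsf L_i\nabla\mathsf L_j\ \text{ if }c_{ij}=-1,\qquad\mathsf L'_j=\mathsf L_j\ \text{ if }c_{ij}=0.$$
The family $\mathscr S_i^{-1}(\mathbb D)$ is defined in the same way with $\mathscr D^{-1}\mathsf L_i$ and $\mathsf L_j\nabla\mathsf L_i$.

**Theorem 5.5** ([KKOP24, Proposition 5.9, Theorem 6.3]). *The families $\mathscr S_i^{\pm1}(\mathbb D)$ are strong duality data with Cartan matrix $\mathsf C$. They are complete if $\mathbb D$ is complete.*

*Proof.* Put $\mathbb D'=\mathscr S_i(\mathbb D)$.

**The datum $\mathbb D'$ is strong.** For simple $R$-modules $M,N$, Theorem 3.4 gives
$$\mathfrak d(\mathscr D^t\mathcal FM,\mathcal FN)=\begin{cases}\widetilde\Lambda(M,N)&t=1,\\ \widetilde\Lambda(N,M)&t=-1,\\ \widetilde\Lambda(M,N)+\widetilde\Lambda(N,M)-(\operatorname{wt}M,\operatorname{wt}N)&t=0,\\0&\text{otherwise.}\end{cases}\tag{5.3}$$
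For $j\ne i$ we have $\mathsf L_j'=\mathcal FT_j$, where $T_j$ is the one-dimensional module with word $(i,j)$ if $c_{ij}=-1$, and with word $(j)$ if $c_{ij}=0$. It has weight $-s_i\alpha_j$. It is real, being the second cuspidal module for any reduced expression that begins with $s_is_j$. Thus $\mathsf L'_j$ is real, so $\Lambda(T_j,T_j)=0$ and $\widetilde\Lambda(T_j,T_j)=1$.

Let $j'\ne i,j$. The word of $T_j$ ends in $j$, and this letter occurs in neither $L(i)$ nor $T_{j'}$. So the pairs $(T_j,L(i))$ and $(T_j,T_{j'})$ are unmixed, and $\widetilde\Lambda$ vanishes on them. We also have $\widetilde\Lambda(L(i),T_j)=\widetilde\Lambda(\mathsf L_i,\mathsf L_j')=-c_{ij}$, by Lemma 4.2(i) with $S=\mathsf L_i$, $X=\mathsf L_j$ and $n=-c_{ij}$. Substituting in (5.3), we obtain
$$\mathfrak d(\mathscr D^t\mathsf L_j',\mathsf L_j')=\delta(t=\pm1),\qquad\mathfrak d(\mathscr D^t\mathsf L_j',\mathsf L_{j'}')=-\delta(t=0)c_{jj'},\qquad\mathfrak d(\mathscr D^t\mathsf L_i,\mathsf L_j')=-\delta(t=1)c_{ij}.$$
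Since $\mathsf L_i'=\mathscr D\mathsf L_i$, the datum $\mathbb D'$ is strong.

**The datum $\mathbb D'$ is complete if $\mathbb D$ is.** Choose a reduced expression with $i_1=i$, and form the modules $\mathsf S_k$ and $\mathsf V(\mathbf a)$ for $\mathbb D$. Let $\mathcal V$ be the set of $\mathsf V(\mathbf a)$ with $\mathbf a$ supported in $[2,\ell+1]$. We claim that $\mathcal V$ is the set of simple modules of $\mathscr C_{\mathbb D'}$.

We have $\mathsf L_i'=\mathsf S_{\ell+1}$. For $j\ne i$, Corollary 5.2 gives $\mathsf L_j'\simeq\mathsf V(\mathbf a)$ with $\mathbf a$ supported in $[1,\ell]$. Here $a_1=\widetilde\Lambda(\mathsf L_j',\mathsf S_1)=0$ by the analogue of (5.1). Hence every simple $X\in\mathscr C_{\mathbb D'}$ is a composition factor of a product of modules among $\mathsf S_2,\dots,\mathsf S_{\ell+1}$.

Write $X\simeq\mathsf V(\mathbf b)$, using Theorem 5.4. If the largest index $k$ with $b_k>0$ exceeded $\ell+1$, then (5.1) and Lemma 4.1(ii) would give $b_k=\widetilde\Lambda(\mathsf S_k,X)=0$, a contradiction. In the same way, the smallest such index is at least $2$. So $X\in\mathcal V$.

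The reverse inclusion follows by counting. For simple $X$, define $\omega(X)$ in the rational span of the roots by
$$(\alpha_j,\omega(X))=-\Lambda^\infty(\mathsf L_j,X)\qquad(j\in J).$$
By Proposition 2.3, $\omega$ is additive on composition factors of tensor products and changes sign under $\mathscr D$. We have $\omega(\mathsf L_j')=s_i\alpha_j$ for all $j$. The values of $\omega$ on $\mathsf S_2,\dots,\mathsf S_{\ell+1}$ are $\beta_2,\dots,\beta_\ell,-\alpha_i$, which are the images of the positive roots under $s_i$.

So, for $\beta\in\mathsf Q^+$, the number of $X\in\mathcal V$ with $\omega(X)=s_i\beta$ is the number of partitions of $\beta$ into positive roots. By Corollary 5.2 for $\mathbb D'$, the category $\mathscr C_{\mathbb D'}$ has the same finite number of simple modules with $\omega=s_i\beta$. This proves the claim.

Now split any $\mathbf a\in\mathbf Z$ along the intervals $[k\ell+2,k\ell+\ell+1]$. By Proposition 4.3, the heads of the corresponding standard modules are $\mathscr D^kM_k$ with $M_k\in\mathcal V$. Their ordered product is a quotient of $\mathsf P(\mathbf a)$, so $\mathsf V(\mathbf a)$ has the form (5.2). By Theorem 5.4, $\mathbb D'$ is complete.

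For $\mathscr S_i^{-1}(\mathbb D)$, reverse the words of the $T_j$ and exchange the two arguments of $\widetilde\Lambda$. Then use a reduced expression with $\beta_\ell=\alpha_i$ and the interval $[0,\ell-1]$. ∎
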